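# A short proof of convergence to the ground state for $|v_t|^{p-2}v_t=\Delta_p v$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hynd and Lindgren proved that every weak solution of $|v_t|^{p-2}v_t=\Delta_pv$ with zero boundary values converges in $W_0^{1,p}$, after exponential rescaling, to zero or to an extremal of Poincaré's inequality. We give a short proof of the full theorem. The Poincaré deficit of the rescaled solution is nonincreasing, and Young's inequality shows that it is integrable in time. The theorem then follows by the argument that gives convergence of a minimizing sequence. No compactness theory for solutions of the evolution equation is needed, and the proof also gives a rate for the Rayleigh quotient.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be a bounded domain, with no assumption on its boundary. Let $1<p<\infty$ and $q=p/(p-1)$. Write
$$
J(a)=|a|^{p-2}a,\qquad \langle f,h\rangle=\int_\Omega fh\,dx,\qquad W=W_0^{1,p}(\Omega),
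$$
and give $W$ the norm $\|D\phi\|_p$. Set
$$
\lambda=\inf_{\phi\in W\setminus\{0\}}\frac{\|D\phi\|_p^p}{\|\phi\|_p^p}>0,\qquad \mu=\lambda^{1/(p-1)}.
$$
A *ground state* is a nonzero function attaining this infimum. For $\xi\in L^q(\Omega)$, the equation $-\Delta_pu=\xi$ means that $\int_\Omega|Du|^{p-2}Du\cdot D\phi\,dx=\langle\xi,\phi\rangle$ for all $\phi\in W$.

As in [1], a *weak solution* with initial value $g\in W$ is a function $v$ such that
$$
v\in L^\infty(0,\infty;W),\qquad v_t\in L^p(\Omega\times(0,\infty)),\qquad v(0)=g,
$$
and $J(v_t)=\Delta_pv$ for almost every $t>0$. We always use the representative of $v$ that is continuous from $[0,\infty)$ to $L^p(\Omega)$.

**Theorem** (Hynd–Lindgren [1, Theorem 1.1]). *For every $g\in W$ and every weak solution $v$ with initial value $g$, the limit*
$$
\psi=\lim_{t\to\infty}e^{\mu t}v(t)
$$
*exists in the norm of $W$. If $\psi\ne0$, then $\psi$ is a ground state, $v(t)\neq0$ for every $t\ge0$, and*
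$$
\lim_{t\to\infty}\frac{\|Dv(t)\|_p^p}{\|v(t)\|_p^p}=\lambda .
$$

### Previous proofs

The proof in [1] starts from the energy identity and the monotonicity of the rescaled energy. It then uses four further ingredients.

1. The Rayleigh quotient is nonincreasing (Proposition 2.4).
2. The solution starting from a ground state is unique (Corollary 2.5).
3. Bounded sequences of weak solutions are compact (Theorem 2.6). This requires identifying the weak limit of the nonlinear term $J(v_t)$.
4. A solution near a positive ground state keeps a large positive part for one unit of time (Lemma 3.1). This is proved by a second compactness argument and is then iterated.

Hynd and Lindgren treated the fractional equation in [2] and homogeneous functionals on Banach spaces in [3, Theorem 1.3]. The proof in [3] has the same structure, with compactness of solutions in Lemma 4.9 and a version of the sign lemma in Lemma 4.10. The survey [4] quotes the result from [3], and the recent convergence theorem of Shimoyama [5] concerns a different flow. I know of no proof of the Theorem simpler than those in [1, 3].

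### What is new

The proof below uses none of the four ingredients. Define the rescaled solution, its energy and its *Poincaré deficit* by
$$
u(t)=e^{\mu t}v(t),\qquad E(t)=\|Du(t)\|_p^p,\qquad \delta(t)=E(t)-\lambda\|u(t)\|_p^p\ \ge 0 .
$$

**Proposition.** *The functions $E$ and $\delta$ are locally absolutely continuous on $[0,\infty)$, and almost everywhere*
$$
\delta'\le0,\qquad E'\le-q\mu\,\delta. \tag{1}
$$

The weaker inequality $E'\le0$ is in [1, Lemma 2.3]. Keeping the deficit on the right side is what makes it unnecessary to pass to a limit in the equation. To my knowledge, the inequalities (1), the resulting proof, and the rate in the Corollary below are new for this flow.

The general devices are classical. Lyapunov functionals for rescaled solutions are standard in nonlinear diffusion (see [6]). The choice of sign at the end of the proof is the usual argument that an $\omega$-limit set is connected.

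### Standard facts used

We use three facts about functions of $x$ alone. All three are also used in [1].

* **Rellich's theorem.** A bounded sequence in $W$ has a subsequence converging weakly in $W$ and strongly in $L^p(\Omega)$.
* **Uniform convexity.** In $W$, weak convergence together with convergence of the norms implies strong convergence.
* **Simplicity of $\lambda$** [7]. On any bounded domain, any two ground states are proportional.

We also use the usual chain rule for a convex functional (compare [8, Lemme 3.3] and [9, Lemma 4.1]). It is proved in Section 4, so no result about evolution equations is assumed.

**Lemma** (chain rule). *Suppose that, for every $T>0$,*
$$
u\in W^{1,p}(0,T;L^p(\Omega))\cap L^\infty(0,T;W),\qquad \xi\in L^q(0,T;L^q(\Omega)),
$$
*and that $-\Delta_pu(t)=\xi(t)$ for almost every $t$. Then $u(t)\in W$ for every $t\ge0$, the function $E=\|Du\|_p^p$ is locally absolutely continuous on $[0,\infty)$, and $E'=p\langle\xi,u'\rangle$ almost everywhere.*

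## 2. Proof of the Proposition

Put $w=-e^{\mu t}v_t$. By homogeneity, the equation becomes
$$
-\Delta_pu=J(w),\qquad u'=\mu u-w .
$$
Testing with $u$ gives $E=\langle J(w),u\rangle$ for almost every $t$. The Lemma, with $\xi=J(w)$, shows that $E$ is locally absolutely continuous and that
$$
E'=p\langle J(w),\mu u-w\rangle=p\big(\mu E-\|w\|_p^p\big). \tag{2}
$$

Since $\|\cdot\|_p^p$ is $C^1$ on $L^p(\Omega)$, the function $\lambda\|u\|_p^p$ is also locally absolutely continuous. Its derivative is $p\lambda\langle J(u),u'\rangle=p\langle J(\mu u),\mu u-w\rangle$. Subtracting this from (2) gives
$$
\delta'=-p\,\big\langle J(w)-J(\mu u),\,w-\mu u\big\rangle\le0,
$$
because $J$ is increasing.

Next, Young's inequality and the identity $\mu^p=\mu\lambda$ give
$$
\mu E=\langle J(w),\mu u\rangle\le\frac1q\|w\|_p^p+\frac1p\|\mu u\|_p^p=\frac1q\|w\|_p^p+\frac\mu p\,(E-\delta).
$$
This rearranges to $\mu E-\|w\|_p^p\le-\frac qp\,\mu\delta$. By (2), $E'\le-q\mu\delta$. $\qquad\blacksquare$

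## 3. Proof of the Theorem

By (1), $E$ is nonincreasing, so it has a limit $S\ge0$. Also by (1),
$$
t\,\delta(t)\le\int_0^t\delta(s)\,ds\le\frac{E(0)}{q\mu}. \tag{3}
$$
Hence $\delta(t)\to0$, and so
$$
\|Du(t)\|_p^p\to S,\qquad \lambda\|u(t)\|_p^p\to S. \tag{4}
$$

If $S=0$, then $u(t)\to0$ in $W$ and we are done. Suppose $S>0$. Since $E(t)\ge S$, we have $v(t)\ne0$ for every $t\geq 0$. The functions $v(t)$ and $u(t)$ have the same Rayleigh quotient, which tends to $\lambda$ by (4). It remains to show that $u(t)$ converges in $W$ to a ground state.

By Rellich's theorem, every sequence $t_k\to\infty$ has a subsequence along which $u(t_k)$ converges to some $\phi$, weakly in $W$ and strongly in $L^p(\Omega)$. By (4), Poincaré's inequality and weak lower semicontinuity,
$$
S=\lambda\|\phi\|_p^p\le\|D\phi\|_p^p\le S .
$$
Thus $\phi$ is a ground state with $\|D\phi\|_p^p=S$. By uniform convexity, the subsequence converges strongly in $W$.

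Fix one such limit $\psi$. By simplicity, every such limit is $\psi$ or $-\psi$. The continuous function $f(t)=\langle J(\psi),u(t)\rangle$ therefore satisfies $|f(t)|\to\|\psi\|_p^p>0$, so it has a constant sign for large $t$. This sign is positive because $\psi$ is a subsequential limit. Hence $-\psi$ is not a subsequential limit, and $u(t)\to\psi$ in $W$. $\qquad\blacksquare$

The same estimates give quantitative information.

**Corollary.** *Every weak solution satisfies, for all $t>0$,*
$$
0\le\|Dv(t)\|_p^p-\lambda\|v(t)\|_p^p\le\frac{e^{-p\mu t}}{q\mu t}\,\|Dg\|_p^p .
$$
*If $\psi\neq0$, then $\|Dv(t)\|_p^p/\|v(t)\|_p^p=\lambda+o(1/t)$ as $t\to\infty$.*

*Proof.* The first claim is (3). Since $\delta$ is nonincreasing and integrable, $t\delta(t)\le2\int_{t/2}^t\delta\,ds\to0$. The Rayleigh quotient equals $\lambda+\delta(t)/\|u(t)\|_p^p$, and $\|u(t)\|_p\to\|\psi\|_p>0$. $\qquad\blacksquare$

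## 4. Proof of the chain rule

The functional $\phi\mapsto\|D\phi\|_p^p$, extended by $+\infty$ outside $W$, is lower semicontinuous on $L^p(\Omega)$. Since $u$ is continuous in $L^p(\Omega)$, the function $E$ is lower semicontinuous. It is also locally essentially bounded, so it is locally bounded. In particular, $u(t)\in W$ for every $t\ge0$.

By convexity of $z\mapsto|z|^p$ and the equation, for almost every $s$ and every $t$,
$$
E(s)-E(t)\le p\,\langle\xi(s),u(s)-u(t)\rangle. \tag{5}
$$

For $h>0$ let $E_h(t)=\frac1h\int_t^{t+h}E(s)\,ds$. Averaging (5) over $s\in(t,t+h)$ and using Hölder's inequality gives
$$
\begin{aligned}
E_h(t)-E(t)&\le\frac ph\Big(\int_t^{t+h}\|\xi\|_q\,ds\Big)\Big(\int_t^{t+h}\|u'\|_p\,ds\Big)\\
&\le p\Big(\int_t^{t+h}\|\xi\|_q^q\,ds\Big)^{1/q}\Big(\int_t^{t+h}\|u'\|_p^p\,ds\Big)^{1/p}.
\end{aligned}
$$
The right side tends to $0$ as $h\to0$. Together with lower semicontinuity, this shows that $E_h(t)\to E(t)$ for every $t\ge0$.

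Now let $d_h(t)=(u(t+h)-u(t))/h$. Apply (5) to the times $t$ and $t+h$ in both orders, divide by $h$, and integrate over $(0,T)$:
$$
p\int_0^T\langle\xi(t),d_h(t)\rangle\,dt\ \le\ E_h(T)-E_h(0)\ \le\ p\int_0^T\langle\xi(t+h),d_h(t)\rangle\,dt .
$$
As $h\to0$, continuity of translations gives $d_h\to u'$ in $L^p(\Omega\times(0,T))$ and $\xi(\cdot+h)\to\xi$ in $L^q(\Omega\times(0,T))$. Therefore
$$
E(T)-E(0)=p\int_0^T\langle\xi,u'\rangle\,dt\qquad\text{for every }T>0. \qquad\blacksquare
$$

## References

Numbered statements in [1] and [3] refer to the arXiv versions.

[1] R. Hynd and E. Lindgren, *A doubly nonlinear evolution for the optimal Poincaré inequality*, Calc. Var. Partial Differential Equations 55 (2016). arXiv:1404.5077.

[2] R. Hynd and E. Lindgren, *Hölder estimates and large time behavior for a nonlocal doubly nonlinear evolution*, Anal. PDE 9 (2016), 1447–1482.

[3] R. Hynd and E. Lindgren, *Approximation of the least Rayleigh quotient for degree $p$ homogeneous functionals*, J. Funct. Anal. 272 (2017), 4873–4918. arXiv:1602.04700.

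[4] L. Bungert and M. Burger, *Gradient flows and nonlinear power methods for the computation of nonlinear eigenfunctions*, arXiv:2105.08405 (2021).

[5] S. Shimoyama, *Mirror flows and $p$-Laplacian eigenvalue problems on metric measure spaces*, arXiv:2606.16376 (2026).

[6] J. G. Berryman and C. J. Holland, *Stability of the separable solution for fast diffusion*, Arch. Rational Mech. Anal. 74 (1980), 379–388.

[7] P. Lindqvist, *On the equation $\operatorname{div}(|\nabla u|^{p-2}\nabla u)+\lambda|u|^{p-2}u=0$*, Proc. Amer. Math. Soc. 109 (1990), 157–164; addendum, 116 (1992), 583–584.

[8] H. Brezis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert*, North-Holland, 1973.

[9] P. Colli, *On some doubly nonlinear evolution equations in Banach spaces*, Japan J. Indust. Appl. Math. 9 (1992), 181–203.
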